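# A short proof of exponential ergodicity for the stochastic quasi-geostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner, Zhu and Zhu showed that the stochastic quasi-geostrophic equation with dissipation $(-\Delta)^\alpha$, $\alpha>2/3$, and non-degenerate noise is strong Feller, irreducible and exponentially mixing in total variation. We derive these properties from one inequality between transition probabilities. The inequality comes from an explicit feedback that makes two solutions meet at a prescribed time. The proof works for all $\alpha>1/2$ and includes the well-posedness theory that it needs.

## 1. The result

Let $H$ be the space of real mean-zero functions in $L^2(\mathbb T^2)$, with norm $|\cdot|$. Put $\Lambda=(-\Delta)^{1/2}$, and let $H^\sigma$ be the mean-zero Sobolev space with norm $\|w\|_\sigma=|\Lambda^\sigma w|$. We write $|\cdot|_*$ and $\langle\cdot,\cdot\rangle_*$ for the norm and inner product of $H^{-1/2}$. For $\kappa>0$ set
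$$A=\kappa\Lambda^{2\alpha},\qquad u_v=\nabla^\perp\Lambda^{-1}v,\qquad B(v,w)=\operatorname{div}(u_v\,w).$$
The sign convention for $u_v$ plays no role. The equation is
$$d\theta+\big(A\theta+B(\theta,\theta)\big)\,dt=G\,dW,\qquad \theta(0)=x, \tag{1}$$
where $W$ is a cylindrical Wiener process on $H$.

As in [17], a *martingale solution* on $[0,T]$ is a progressively measurable process, on some stochastic basis carrying $W$, that satisfies (1) in the sense of distributions and has paths in
$$\mathcal E=L^\infty(0,T;H)\cap L^2(0,T;H^\alpha)\cap C([0,T];H_{\rm weak}).$$

**Assumption (N).** For some $s\ge1$ and $m\ge s+\alpha$, the operator $G:H\to H^{s+\alpha}$ is bounded, and there is a bounded operator $G^{-1}:H^m\to H$ with $GG^{-1}w=w$ for $w\in H^m$.

Assumption 3.1 of [17] is that $G=A^{-(s+\alpha)/(2\alpha)}Q_0^{1/2}$, with $s\geq1$ and $Q_0$ an isomorphism of $H$. This implies (N) with $m=s+\alpha$.

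Put $\mathcal W=H^s$ and $\|\mu-\mu'\|_{TV}=\sup_E|\mu(E)-\mu'(E)|$.

**Theorem.** *Let $1/2<\alpha<1$ and assume (N). For $x\in\mathcal W$, equation (1) has a pathwise unique, probabilistically strong solution, which is continuous in $\mathcal W$. These solutions define a Markov semigroup $(P_t)$ on $\mathcal W$ with the following properties.*

*(i) It has a unique invariant probability measure $\nu$, which is ergodic and strongly mixing.*

*(ii) It is strong Feller and irreducible on $\mathcal W$. More precisely, for $t>0$ the map $x\mapsto P_t(x,\cdot)$ is continuous in total variation, even for the weaker norm $|\cdot|_*$ on $\mathcal W$. The measures $P_t(x,\cdot)$ are mutually equivalent and charge every non-empty open subset of $\mathcal W$.*

*(iii) There are $C,a>0$ such that, for every $x\in H$, every martingale solution $\theta$ starting from $x$, and every $t>0$ in its interval of definition,*
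$$\|\operatorname{Law}\theta(t)-\nu\|_{TV}\le C(1+|x|_*^2)e^{-at}\le C(1+|x|^2)e^{-at}.$$

For $x\in H\setminus\mathcal W$ we do not claim uniqueness of solutions. Part (iii) holds whichever solution is used to define $P_t^*\delta_x$.

### Previous results

The Theorem contains the ergodic theorem announced by Röckner, Zhu and Zhu [17, Theorem 3.2], which assumes $\alpha>2/3$. Their argument is given in [18, Section 6], and I know of no later simplification.

That argument follows Flandoli and Romito [7]. It applies the Bismut–Elworthy–Li formula to a cut-off equation and transfers the strong Feller property by weak–strong uniqueness. This step requires $\alpha>2/3$. Irreducibility is a separate step, and the exponential rate uses the abstract results of Goldys and Maslowski [9]. The underlying solution theory uses measurable selections, an Itô formula in $L^p$ and the Yamada–Watanabe theorem.

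For all $\alpha>1/2$, [18, Section 5] proves unique ergodicity with a polynomial rate in a weaker metric. That result also allows degenerate noise, which we do not treat.

### What is new

We steer a solution $Y$ towards a solution $X$ with the force
$$\Big(\frac{2\gamma}{T-t}-A\Big)_+(X-Y).$$
For large $\gamma$, the difference $X-Y$ vanishes at time $T$ fast enough to absorb any fixed loss of derivatives in $G^{-1}$. Girsanov's theorem then gives inequality (10) below. The strong Feller property, irreducibility and the small-set condition of Harris' theorem each follow from (10) in a few lines.

No cut-off equation, derivative of the flow, support theorem or tightness argument is needed. The only moment bound on solutions is the energy estimate in $H^{-1/2}$. The range $1/2<\alpha\le2/3$ and the freedom to take $m>s+\alpha$ are by-products.

Several ingredients have precedents:

- Low-mode feedback with a fixed gain is the asymptotic coupling method; see [8, 10] and [18, Section 5].
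- Couplings whose gain blows up at the terminal time are used by Wang [19].
- Acting on more and more modes is the idea of Lebeau and Robbiano [13]; see [4, 20] for feedback versions. For linear equations, the link between null controllability and the strong Feller property is classical [6]; see also [14].
- Section 2 uses Resnick's $H^{-1/2}$ estimate [16], Nash's smoothing argument [15] (compare [2, 5]) and the commutator of Constantin, E and Titi [3]. We prove the versions we need.

### Quoted results

Besides textbook facts, we use two general results.

**Fractional Leibniz rule** ([12]; on the torus, [1, Proposition 1]). If $\sigma>0$, $2<p,q<\infty$ and $1/p+1/q=1/2$, then
$$\|\Lambda^\sigma(vw)\|_{L^2}\le C\big(\|v\|_{L^p}\|\Lambda^\sigma w\|_{L^q}+\|w\|_{L^p}\|\Lambda^\sigma v\|_{L^q}\big).$$

**Harris' theorem** ([11, Theorem 1.5]). Let $(P_t)$ be a Markov semigroup. Let $V\ge0$ be measurable, with $P_tV\le e^{-ct}V+c'$ for some $c,c'>0$ and all $t\geq0$. Suppose that for each $N$ there is $\delta>0$ such that
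$$\|P_1(y,\cdot)-P_1(y',\cdot)\|_{TV}\le1-\delta\quad\text{whenever }V(y),V(y')\le N.$$
Then there is a unique invariant probability measure $\nu$, and $\|P_t(x,\cdot)-\nu\|_{TV}\le C(1+V(x))e^{-at}$ for some $C,a>0$ and all $x,t$.

## 2. The equation, path by path

Fix $p\in[4,\infty)$ with
$$1+2/p<2\alpha .$$
We use the embeddings $H^{1-2/q}\subset L^q$ for $2\le q<\infty$, and the boundedness of $v\mapsto u_v$ on $L^q$. They give
$$\|B(v,w)\|_{-3/2}\le C\|u_vw\|_{L^{4/3}}\le C|v|\,\|w\|_{1/2},\qquad \langle B(v,w),v\rangle_*=0 \tag{2}$$
for $v,w\in H^{1/2}$. The cancellation holds because $u_v\cdot\nabla\Lambda^{-1}v=0$ pointwise. The Leibniz rule of order $\sigma-2/p$ gives
$$\|B(w,w)\|_{\sigma-1-2/p}\le C\|w\|_{L^p}\|w\|_\sigma\qquad(\sigma>2/p). \tag{3}$$

### Removing the noise

Let $z(t)=\int_0^te^{-(t-\tau)A}G\,dW(\tau)$. Then, almost surely,
$$z\in C\big([0,T];H^s\cap C^1(\mathbb T^2)\big),\qquad z(0)=0. \tag{4}$$

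To see this, note that $|G^*w|\le C|\Lambda^{-s-\alpha}w|$. Hence the variance of any linear functional of $z$ is at most a constant times its value for $G=\Lambda^{-s-\alpha}$. For that $G$, the Fourier modes are independent Ornstein–Uhlenbeck processes with rate $\kappa|k|^{2\alpha}$ and variance at most $C|k|^{-2s-4\alpha}$. So for $D\in\{\Lambda^s,\partial_1,\partial_2\}$ and $d=|t-t'|+|\xi-\xi'|^2$,
$$\mathbb E|Dz(t,\xi)-Dz(t',\xi')|^2\le C\sum_{k\ne0}|k|^{-4\alpha}\min(1,|k|^2d)\le Cd^{\alpha-1/2}.$$
Kolmogorov's criterion for Gaussian fields gives (4).

For a fixed path $z$ satisfying (4) and a force $f\in L^\infty(0,T;H^s)$, consider
$$(\partial_t+A)(\theta-z)+B(\theta,\theta)=f. \tag{5}$$
A *solution* of (5) means a distributional solution in $\mathcal E$. Equation (1) says exactly that (5) holds almost surely with $f=0$. The next three lemmas are deterministic.

**Lemma 1 (differences).** *Let $X,Y$ solve (5) with the same $z$ and with forces $f_X,f_Y$. Suppose that $M=\sup_{t\le T}\|X(t)\|_{L^p}<\infty$. Then $\rho=Y-X$ satisfies*
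$$\frac d{dt}|\rho|_*^2+\langle A\rho,\rho\rangle_*\le L|\rho|_*^2+2\langle f_Y-f_X,\rho\rangle_*,$$
*where $L=L(M)\geq 0$ is a non-decreasing function of $M$ alone.*

*Proof.* We have
$$\partial_t\rho+A\rho+B(\rho,Y)+B(X,\rho)=f_Y-f_X .$$
Here $\rho\in L^2(0,T;H^{1/2})$, and $\partial_t\rho\in L^2(0,T;H^{-3/2})$ by (2). So $|\rho|_*^2$ is absolutely continuous, with derivative $2\langle\partial_t\rho,\rho\rangle_*$.

The term $B(\rho,Y)$ drops out by (2). By the Hölder and Sobolev inequalities,
$$2|\langle B(X,\rho),\rho\rangle_*|=2\Big|\int\rho\,u_X\cdot\nabla\Lambda^{-1}\rho\Big|\le CM\|\rho\|_{L^{2p/(p-1)}}^2\le C'M\langle\Lambda^{1+2/p}\rho,\rho\rangle_* .$$
Take $L=\sup_{n\ge0}(C'Mn^{1+2/p}-\kappa n^{2\alpha})$, which is finite by the choice of $p$. ∎

**Lemma 2 (regularity).** *Let $\theta$ solve (5). Put $I=[0,T]$ if $\theta(0)\in H^s$, and $I=(0,T]$ otherwise. Then $\theta\in C(I;H^s)$.*

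*Proof. Step 1: a linear estimate.* Let $U$ be a divergence-free vector field, smooth in space and continuous in time. Let $S(t,\tau)$ be the solution operator of $\partial_tw+Aw+U\cdot\nabla w=0$. It preserves the mean, and it contracts $L^\infty$ by the maximum principle. Its adjoint is an operator of the same kind. So it contracts $L^1$, and hence every $L^q$.

For mean-zero $w$ and any $n>0$, splitting the Fourier series at $|k|=n$ gives
$$|w|^2\le Cn^2\|w\|_{L^1}^2+n^{-2\alpha}\|w\|_\alpha^2 .$$
Optimising in $n$, we see that a mean-zero solution with $\|w(\tau)\|_{L^1}\le1$ satisfies
$$\frac d{dt}|w|^2=-2\kappa\|w\|_\alpha^2\le-c|w|^{2+2\alpha}.$$
Thus $|w(t)|\le C(t-\tau)^{-1/(2\alpha)}$. Applying this to the adjoint gives
$$\|S(t,\tau)w\|_{L^\infty}\le C(t-\tau)^{-1/(2\alpha)}|w|\qquad(w\in H), \tag{6}$$
with $C$ independent of $U$.

*Step 2: $\|\theta(t)\|_{L^p}$ is locally bounded on $I$.* Put $v=\theta-z$ and $u=u_\theta$. Then
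$$\partial_tv+Av+\operatorname{div}(uv)=g,\qquad g=f-u\cdot\nabla z\in L^\infty(0,T;H).$$
Let a subscript $\varepsilon$ denote convolution in space with a standard mollifier $\eta_\varepsilon$. Then $(\partial_t+A+u_\varepsilon\cdot\nabla)v_\varepsilon=g_\varepsilon-c_\varepsilon$, where $c_\varepsilon=\operatorname{div}(uv)_\varepsilon-u_\varepsilon\cdot\nabla v_\varepsilon$. Since $\operatorname{div}u=0$,
$$c_\varepsilon(\xi)=\int\nabla\eta_\varepsilon(\zeta)\cdot\big[u(\xi-\zeta)-u_\varepsilon(\xi)\big]\big[v(\xi-\zeta)-v(\xi)\big]\,d\zeta .$$
The bound $|w(\cdot-\zeta)-w|\le C|\zeta|^\alpha\|w\|_\alpha$ gives $\|c_\varepsilon\|_{L^1}\le C\varepsilon^{2\alpha-1}\|\theta\|_\alpha\|v\|_\alpha$. So $c_\varepsilon\to0$ in $L^1((0,T)\times\mathbb T^2)$.

Let $S_\varepsilon$ be the solution operator for $U=u_\varepsilon$. Duhamel's formula and the $L^1$ contraction show that, for every $t$,
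$$S_\varepsilon(t,0)v_\varepsilon(0)+\int_0^tS_\varepsilon(t,\tau)g_\varepsilon(\tau)\,d\tau\longrightarrow v(t)\quad\text{in }L^1 .$$
The integral is bounded in $L^\infty$, uniformly in $\varepsilon$ and $t$, by (6) and $1/(2\alpha)<1$. The $L^p$ norm of the first term is at most $Ct^{-1/(2\alpha)}|\theta(0)|$. It is also at most $\|\theta(0)\|_{L^p}$, which is finite if $\theta(0)\in H^s$. Fatou's lemma and (4) complete this step.

*Step 3: bootstrap.* Fix $\beta\in(1+2/p,2\alpha)$. For $t_0\in I$ and $t\ge t_0$,
$$\theta(t)=z(t)+e^{-(t-t_0)A}v(t_0)+\int_{t_0}^te^{-(t-\tau)A}\big(f-B(\theta,\theta)\big)\,d\tau .$$
The norm of $e^{-tA}:H^\sigma\to H^{\sigma+\beta}$ is at most $Ct^{-\beta/(2\alpha)}$, which is integrable at $0$. Therefore
$$B(\theta,\theta)\in L^\infty_{\rm loc}(I;H^\sigma)\quad\Longrightarrow\quad\theta\in C\big(I;H^{\min(s,\sigma+\beta)}\big). \tag{7}$$
Since $\|B(\theta,\theta)\|_{-1}\le C\|\theta\|_{L^4}^2$, Step 2 gives $\theta\in C(I;H^{\beta-1})$, and $\beta-1>2/p$. Each application of (3) and (7) now gains $\beta-1-2/p>0$ derivatives, until $H^s$ is reached. ∎

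For $\lambda\ge0$, let $(\lambda-A)_+$ be the Fourier multiplier with symbol $\max(\lambda-\kappa|k|^{2\alpha},0)$. It is non-negative and has finite rank.

**Lemma 3 (well-posedness).** *Let $x\in\mathcal W$, $\phi\in C([0,T];H)$ and $\lambda\in C([0,T];[0,\infty))$. Then (5), with*
$$f=(\lambda(t)-A)_+(\phi-\theta),\qquad\theta(0)=x,$$
*has exactly one solution. It lies in $C([0,T];\mathcal W)$, and $\theta(t)$ is a Borel function of $(x,z|_{[0,t]},\phi|_{[0,t]})$.*

*Proof.* For any solution, $f\in L^\infty(0,T;H^s)$, so Lemma 2 gives $\theta\in C([0,T];\mathcal W)$. For two solutions with difference $\rho$, the forces differ by $-(\lambda-A)_+\rho$. Lemma 1 and Gronwall's inequality give $\rho=0$.

For existence, let $\Pi_n$ be the projection onto the modes $|k|\le n$. Solve the ordinary differential equation
$$v_n'+Av_n+\Pi_nB(\theta_n,\theta_n)=\Pi_n(\lambda-A)_+(\phi-\theta_n),\qquad\theta_n=v_n+z,\quad v_n(0)=\Pi_nx .$$
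Since $\langle B(\theta_n,\theta_n),v_n\rangle=\langle u_{\theta_n}\cdot\nabla z,v_n\rangle$, we have
$$\frac d{dt}|v_n|^2+2\kappa\|v_n\|_\alpha^2\le C(1+|v_n|^2),$$
with $C$ independent of $n$. So $v_n$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;H^\alpha)$. By (2), $v_n'$ is bounded in $L^2(0,T;H^{-3/2})$.

By the Aubin–Lions and Arzelà–Ascoli theorems, $(\theta_n)$ is precompact in $L^2(0,T;H)\cap C([0,T];H^{-1/2})$. Every limit point is a solution. By uniqueness the whole sequence converges, so $\theta(t)$ inherits the stated measurability from $\theta_n(t)$. ∎

### The Markov property and the energy bound

Taking $\lambda=0$ in Lemma 3 gives the unique strong solution of (1) for $x\in\mathcal W$. Let $P_t(x,\cdot)$ be its law at time $t$.

Now let $\theta$ be any martingale solution starting from $x\in H$, and let $0<\tau<t$. By Lemma 2, $\theta(\tau)\in\mathcal W$ almost surely. The shifted path $\theta(\tau+\cdot)$ solves (5) with $f=0$ and with $z$ replaced by $t'\mapsto z(\tau+t')-e^{-t'A}z(\tau)$. This process has the law of $z$ and is independent of $\mathcal F_\tau$. Lemma 3 therefore gives
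$$\mathbb P\big(\theta(t)\in\cdot\mid\mathcal F_\tau\big)=P_{t-\tau}(\theta(\tau),\cdot). \tag{8}$$
In particular, $(P_t)$ is a Markov semigroup on $\mathcal W$.

Next apply Itô's formula to $|\Pi_n\theta|_*^2$ and let $n\to\infty$. By (2) and dominated convergence the nonlinear term disappears, leaving
$$d|\theta|_*^2=\big(c_G-2\langle A\theta,\theta\rangle_*\big)\,dt+2\langle\theta,G\,dW\rangle_*,\qquad c_G=\|\Lambda^{-1/2}G\|_{HS}^2<\infty .$$
Multiply by $e^{2\kappa t}$ and use $A\ge\kappa$. Localisation and Fatou's lemma give
$$\mathbb E|\theta(t)|_*^2\le e^{-2\kappa t}|x|_*^2+\frac{c_G}{2\kappa}. \tag{9}$$

## 3. The key inequality

**Proposition.** *For each $x\in\mathcal W$ and $T>0$ there is an almost surely finite random variable $K=K_{x,T}$ such that, for all $y\in\mathcal W$, $r>0$ and Borel sets $E\subset\mathcal W$,*
$$P_T(x,E)\le P_T(y,E)+\sqrt{(e^{r^2T}-1)\,P_T(y,E)}+\mathbb P\big(K|x-y|_*>r\big). \tag{10}$$

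*Proof.* Put $\gamma=1+(2m+1)/(4\alpha)$. The symbol of $(\lambda-A)_+$ is at most $\lambda$ and vanishes for $|k|>(\lambda/\kappa)^{1/(2\alpha)}$. So (N) gives
$$|G^{-1}(\lambda-A)_+w|\le C\|(\lambda-A)_+w\|_m\le C_0\lambda^\gamma|w|_* . \tag{11}$$

*The coupling.* Let $X$ solve (1) from $x$, and set $\lambda(t)=2\gamma/(T-t)$. Apply Lemma 3 on each $[0,T']$ with $T'<T$. This gives an adapted process $Y$ on $[0,T)$ that solves (5) with the same $z$, with $Y(0)=y$, and with force
$$f=(\lambda(t)-A)_+(X-Y).$$
Since $A+2(\lambda-A)_+\ge\lambda$, Lemma 1 shows that $\rho=Y-X$ satisfies
$$\frac d{dt}|\rho|_*^2\le\big(L-\lambda(t)\big)|\rho|_*^2 .$$
Here $L=L(\sup_{t\le T}\|X(t)\|_{L^p})$ is almost surely finite and does not depend on $y$. Integrating,
$$|\rho(t)|_*\le e^{LT/2}(1-t/T)^\gamma|x-y|_* . \tag{12}$$
The powers of $T-t$ in (11) and (12) cancel. So $h=G^{-1}f$ satisfies
$$\sup_{t<T}|h(t)|\le K|x-y|_*,\qquad K=C_0(2\gamma/T)^\gamma e^{LT/2}.$$

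*The change of measure.* Put $\tilde h=h\mathbf 1_{\{|h|\le r\}}$ and $\tilde W=W+\int_0^\cdot\tilde h\,dt$. By Girsanov's theorem, $\tilde W$ is a cylindrical Wiener process under the equivalent probability measure $\mathbb Q$ defined by
$$Z=\frac{d\mathbb P}{d\mathbb Q}=\exp\Big(\int_0^T\langle\tilde h,dW\rangle+\frac12\int_0^T|\tilde h|^2dt\Big).$$
Since $|\tilde h|\le r$, we have $\mathbb E_{\mathbb Q}(Z-1)^2=\mathbb E_{\mathbb P}Z-1\le e^{r^2T}-1$.

Let $\tilde Y$ solve (1) from $y$, driven by $\tilde W$, and let $\Gamma=\{\tilde Y(T)\in E\}$. Then $\mathbb Q(\Gamma)=P_T(y,E)$. By the Cauchy–Schwarz inequality,
$$\mathbb P(\Gamma)=\mathbb Q(\Gamma)+\mathbb E_{\mathbb Q}[(Z-1)\mathbf 1_\Gamma]\le P_T(y,E)+\sqrt{(e^{r^2T}-1)P_T(y,E)} .$$

In terms of the original $z$, the path $\tilde Y$ solves (5) with force $G\tilde h$. On the event $\{K|x-y|_*\le r\}$ this force equals $f$, so $\tilde Y=Y$ on $[0,T)$ by Lemma 1. Both $X$ and $\tilde Y$ are continuous on $[0,T]$, so (12) gives $\tilde Y(T)=X(T)$ on that event. Hence
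$$P_T(x,E)\le\mathbb P(\Gamma)+\mathbb P(K|x-y|_*>r),$$
which proves (10). ∎

## 4. Proof of the Theorem

Well-posedness and the Markov property were proved in Section 2.

**Strong Feller property.** Taking the supremum over $E$ in (10) gives
$$\|P_T(x,\cdot)-P_T(y,\cdot)\|_{TV}\le\sqrt{e^{r^2T}-1}+\mathbb P(K_{x,T}|x-y|_*>r).$$
With $x$ fixed, let $|x-y|_*\to0$ and then $r\to0$.

**Equivalence.** If $P_T(y,E)=0$, letting $r\to\infty$ in (10) gives $P_T(x,E)=0$.

**Irreducibility.** Let $O\subset\mathcal W$ be open, let $y\in O$, and let $t>0$. By continuity of paths, $P_\tau(y,O)>0$ for some $\tau\in(0,t)$. By equivalence, $P_\tau(y',O)>0$ for every $y'\in\mathcal W$. Therefore
$$P_t(x,O)=\int P_\tau(y',O)\,P_{t-\tau}(x,dy')>0 .$$
This proves (ii).

**Small sets.** Given $N>0$, choose $r$ with $\mathbb P(K_{0,1}\sqrt N>r)\le1/4$. Suppose that $P_1(0,E)\ge1/2$ and $|y|_*^2\le N$. Then (10), with $x=0$ and $T=1$, gives
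$$\tfrac14\le2e^{r^2/2}\sqrt{P_1(y,E)},\qquad\text{so}\qquad P_1(y,E)\ge\delta:=e^{-r^2}/64 .$$
For every Borel set, either the set or its complement has $P_1(0,\cdot)$-measure at least $1/2$. Hence
$$\|P_1(y,\cdot)-P_1(y',\cdot)\|_{TV}\le1-\delta\qquad\text{whenever }|y|_*^2,\ |y'|_*^2\le N .$$

**Exponential convergence.** By this bound and (9), Harris' theorem applies on $\mathcal W$ with $V=|\cdot|_*^2$. It gives a unique invariant probability measure $\nu$, with
$$\|P_t(x,\cdot)-\nu\|_{TV}\le C(1+|x|_*^2)e^{-at}\qquad(x\in\mathcal W). \tag{13}$$
In particular, $P_t\varphi\to\int\varphi\,d\nu$ in $L^2(\nu)$ for bounded Borel $\varphi$, and by density for all $\varphi\in L^2(\nu)$. This is strong mixing in the sense of [6, Chapter 3], and it implies ergodicity. This proves (i).

Finally, let $\theta$ be any martingale solution starting from $x\in H$. For $0<\tau<t$, (8), (13) and (9) give
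$$\|\operatorname{Law}\theta(t)-\nu\|_{TV}\le\mathbb E\|P_{t-\tau}(\theta(\tau),\cdot)-\nu\|_{TV}\le C\Big(1+|x|_*^2+\frac{c_G}{2\kappa}\Big)e^{-a(t-\tau)} .$$
Letting $\tau\to0$ and using $|x|_*\le|x|$ proves (iii). ∎
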